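\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\hV}{\widehat V}
\newcommand{\hE}{\widehat E}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The marginal likelihood on arbitrary trees]{Asymptotics of the marginal likelihood for binary general Markov models on arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithm of the marginal likelihood, up to a bounded term, for binary Bayesian networks on rooted trees with hidden inner nodes. The tree is arbitrary, and so is the distribution in the model, which may lie on the boundary and may have zero entries. The coefficient of $\log N$ is given by a cut problem on the tree, and that of $\log\log N$ by the length of a finite poset. For trivalent trees this settles the coefficient left undetermined by Zwiernik: it is $0$, $1$, $2$ or $4$. We also obtain both coefficients for all products of Beta priors.
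\end{abstract}

\maketitle

\section{Introduction}

Bayesian comparison of graphical models rests on the \emph{marginal likelihood}
$$Z(N)=\int_\Theta L(\theta;X^{(N)})\varphi(\theta)\,{\rm d}\theta,$$
where $L$ is the likelihood of a sample $X^{(N)}$ of size $N$ and $\varphi$ is a prior density. Let $\hat\ell_N$ be the maximum of the log-likelihood. For regular models Schwarz \cite{Sch} obtained the BIC approximation $\log Z(N)=\hat\ell_N-\frac12\dim\Theta\,\log N+O(1)$. With hidden variables the expansion takes the form
\begin{equation}\label{eq:main}
\log Z(N)=\hat\ell_N-\lambda\log N+(m-1)\log\log N+O(1),
\end{equation}
where $\lambda$ is a real log-canonical threshold and $m$ is its multiplicity \cite{Wat,Lin}. These numbers depend on the true distribution. They are the input to the singular BIC of Drton and Plummer \cite{DP}.

We study the \emph{general Markov model} $\cM_T$. It is the Bayesian network of binary variables $(Y_v)_{v\in V}$ on a tree $T=(V,E)$ with root $r$, in which only the $n\geq2$ leaves are observed. The root may be a leaf, and inner nodes may have any degree from two upwards.

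Rusakov and Geiger \cite{RG} found $(\lambda,m)$ for stars rooted at the centre. Zwiernik \cite{Z} found $\lambda$ for trivalent trees, and $m$ for some positions of the root. For other trees he treated the case without degenerate nodes. Both papers assume a strictly positive distribution. Arbitrary trees were later treated in the Gaussian analogue by Drton, Lin, Weihs and Zwiernik \cite{DLWZ}. Here we solve the binary problem for every tree and every distribution in the model. We assume:
\begin{description}
\item[(A1)] The prior density is bounded above and below by positive constants.
\item[(A2)] For some $q\in\cM_T$, the sample proportions $\hat p=\hat p^{(N)}$ vanish wherever $q$ does and satisfy $\|\hat p-q\|=O(N^{-1/2})$.
\end{description}
These are weaker than the assumptions of \cite{Z}, where $\hat p=q>0$. For an independent sample from $q$, (A2) holds in probability and our results hold with $O_p(1)$ in place of $O(1)$.

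An edge is \emph{isolated} if it lies on no path between two leaves with nonzero covariance under $q$. Let $\hE$ be the set of isolated edges and $E^*=E\setminus\hE$. Let $K$ be the set of leaves that are constant under $q$. The set $\hV$ of \emph{degenerate} nodes consists of $K$ and the inner nodes all of whose edges are isolated. Put $V^*=V\setminus\hV$. The answer is expressed through two forests.

The first is $T^*=(V^*,E^*)$. We call its components \emph{blocks} and write $l_i$ for the number of its nodes of degree $i$. A \emph{segment} is a maximal path of positive length in $T^*$ whose interior nodes have degree two in $T^*$. The $2\times2$ probability table of the two ends of a segment is determined by $q$, up to relabelling hidden states (Section \ref{sec:blocks}). A zero cell of this table is \emph{exposed} if some assignment of states to all segment ends of the block uses this zero cell, uses no other, and gives the leaves of the block a pattern of $q$-probability zero. If the segment $\sigma$ has $k_\sigma$ edges, $z_\sigma$ zero cells and $z'_\sigma$ exposed zero cells, put
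$$\beta=\sum_\sigma\bigl((k_\sigma-1)z_\sigma+k_\sigma z'_\sigma\bigr).$$
If $q$ is the image of an interior parameter, then $\beta=0$ and $K=\emptyset$.

The second forest $G$ has edge set $\hE$. In it, each nondegenerate node is split into one copy for each isolated edge at that node. These copies are leaves of $G$, called \emph{terminals}. For $S\subseteq\hV$ let
\begin{align*}
\kappa(S)&=|S|+\#\{\text{edges with the child in $S$ and the parent outside $S$}\},\\
\nu(S)&=\#\{\text{terminals joined to another terminal by a path in $G$ avoiding $S$}\}.
\end{align*}

\begin{thm}\label{th:all}
Let $T$ be any rooted tree and assume (A1) and (A2). Then \eqref{eq:main} holds with
\begin{gather}
2\lambda=|V^*|+|E^*|-2l_2+\beta+\Lambda,\notag\\
\Lambda=\min_{K\subseteq S\subseteq\hV}\Bigl(\kappa(S)+\frac{\nu(S)}2\Bigr)+\min_{K\subseteq S\subseteq\hV}\kappa(S).\label{eq:Lambda}
\end{gather}
The multiplicity $m$ is the number of elements in each maximal chain of ground states of $G$ (Definition \ref{def:conf}). Given $G$, both $\Lambda$ and $m$ can be computed in $O(|V|^2)$ steps.
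\end{thm}

The last minimum is zero when $K=\emptyset$. The set $S$ collects the variables that are made almost constant. Taking $S=\emptyset$ gives the term that appears in the Gaussian formula of \cite{DLWZ}, but for binary variables other sets can be cheaper. For two classes of trees the answer has a closed form.

\begin{thm}\label{th:three}
Let $T$ be trivalent, $n\geq3$ and $K=\emptyset$. If $r$ is degenerate, let $j$ be the number of its nondegenerate neighbours. Otherwise let $j=0$. Then
$$\lambda=\frac{3n+l_2+5l_3+2\beta-\mathbf 1_{\{j=3\}}}{4}.$$
Moreover, $m-1=0$ if $j\in\{0,3\}$, and $m-1=1$ if $j=1$. If $j=2$, then $m-1=4$ when the degenerate neighbour of $r$ has a nondegenerate neighbour, and $m-1=2$ otherwise.
\end{thm}

\begin{thm}\label{th:four}
Let $K=\emptyset$ and let every degenerate node have degree at least four in $T$. Then
$$\Lambda=|\hV|+\#\{\text{isolated edges with a nondegenerate parent}\}.$$
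The number $m-1$ counts the components of the subgraph induced on $\hV$ that avoid $r$ and contain only nodes of degree four in $T$.
\end{thm}

For $\beta=0$, the value of $\lambda$ in Theorem \ref{th:three} and the cases $j\in\{0,3\}$ are due to Zwiernik. The term $\beta$ is absent from the statements in \cite{Z}. Example \ref{ex:beta} shows that it is needed even for positive $q$. Finally, Theorem \ref{th:beta} replaces (A1) by an arbitrary product of Beta priors, whose density may vanish or be unbounded.

We use the coordinates of \cite{ZS,Z}, and we follow \cite{Z} in separating the blocks from the isolated edges. The Newton diagram computation there leaves out the inequalities that define the parameter space. At nodes of high degree these inequalities change the answer, so we keep them and arrive at a linear program. We solve it by threshold rounding. This idea comes from the half-integrality theory of multiway cuts and multiflows, in particular from \cite{GVY} and from Hirai's Lov\'asz extensions on folder complexes \cite{H1,H2}.

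Section \ref{sec:asym} reduces \eqref{eq:main} to a volume estimate. Section \ref{sec:models} defines the model and treats a single block. Section \ref{sec:red} derives the linear program, and Section \ref{sec:zero} solves it. Theorems \ref{th:all}--\ref{th:four} are proved in Section \ref{sec:proofs}, and Section \ref{sec:priors} deals with Beta priors.

\section{Marginal likelihood integrals and volumes}\label{sec:asym}

We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on $T$, $q$ and the bounds in the assumptions. The norm is the $\ell_1$ norm, and $x^+=\max(x,0)$.

\subsection{The marginal likelihood}
Let $p(\theta)$ be the distribution of the leaves. Define
$$\Delta(p,q)=\|p-q\|+p(\{q=0\})^{1/2},\qquad \cV(\e)=\int_{\Delta(p(\theta),q)\leq\e}\varphi(\theta)\,{\rm d}\theta.$$

\begin{lem}\label{lem:vol}
If (A2) holds and $\cV(\e)\asymp\e^{2\lambda}\log^{m-1}(1/\e)$ as $\e\to0$, with $\lambda>0$ and $m\geq1$, then \eqref{eq:main} holds.
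\end{lem}

\begin{proof}
The log-likelihood of $p$ is $N\sum_x\hat p_x\log\hat p_x-ND(p)$, where
$$D(p)=p(\{q=0\})+\sum_{q_x>0}\Bigl(\hat p_x\log\frac{\hat p_x}{p_x}-\hat p_x+p_x\Bigr).$$
Each bracket lies between $(p_x-\hat p_x)^2/2$ and $(p_x-\hat p_x)^2/p_x$. Hence, for large $N$, we have $ND(p)\geq cN\Delta(p,q)^2-C$ for all $p$, and $ND(p)\leq C$ when $\Delta(p,q)\leq N^{-1/2}$. Taking $p=q$ shows that $\hat\ell_N=N\sum_x\hat p_x\log\hat p_x+O(1)$. Therefore
$$\cV(N^{-1/2})\lesssim e^{-\hat\ell_N}Z(N)\lesssim\sum_{i\geq1}e^{-c(i-1)^2}\cV(iN^{-1/2}).$$
Since $\cV(iN^{-1/2})\lesssim i^{2\lambda}N^{-\lambda}\log^{m-1}N$ for all $i\geq1$, the claim follows.
\end{proof}

\subsection{Integrals over polyhedra}
The following standard estimate takes the place of the Newton diagram method.

\begin{lem}\label{lem:poly}
Let $P\subseteq\R^k_{\geq0}$ be a polyhedron of dimension $k$, and let $g$ be linear with $g(z)\gtrsim\|z\|$ on $P$. If $g$ attains its minimum $g_0$ exactly on the face $F$, then as $L\to\infty$
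$$\int_{LP}e^{-g(z)}\,{\rm d}z\asymp e^{-Lg_0}L^{\dim F}.$$
\end{lem}

\begin{proof}
The integral is $L^ke^{-Lg_0}\int_Pe^{-L(g-g_0)}$, and $F$ is compact. Writing $z\in P$ in terms of vertices and extreme rays gives ${\rm dist}(z,F)\lesssim g(z)-g_0$. So the last integral is $O(L^{\dim F-k})$. For the lower bound, take a $k$-simplex in $P$ with $\dim F+1$ vertices in $F$. Its part where the other barycentric coordinates are at most $1/L$ has volume $\asymp L^{\dim F-k}$, and there $g-g_0\lesssim1/L$.
\end{proof}

\section{General Markov models}\label{sec:models}

\subsection{The model and its coordinates}
Edges $e=(u,v)$ are directed away from $r$. The parameters are $\theta^{(r)}_j=\mathbb P(Y_r=j)$ and $\theta^{(v)}_{j|i}=\mathbb P(Y_v=j\mid Y_u=i)$. Those with $j=1$ range freely over $\Theta=[0,1]^{2|E|+1}$. The probability of $y\in\{0,1\}^V$ is $\theta^{(r)}_{y_r}\prod_{(u,v)\in E}\theta^{(v)}_{y_v|y_u}$, its margin on the leaves is $p(\theta)$, and $\cM_T=p(\Theta)$.

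Put $\pi_v=\mathbb P(Y_v=1)$ and $\eta_e=\theta^{(v)}_{1|1}-\theta^{(v)}_{1|0}$. Then
\begin{equation}\label{eq:theta}
\theta^{(v)}_{1|0}=\pi_v-\eta_e\pi_u,\qquad\theta^{(v)}_{1|1}=\pi_v+\eta_e(1-\pi_u).
\end{equation}
The change of coordinates $\theta\mapsto(\pi,\eta)$ has Jacobian $\pm1$. Its image is the set where all $\pi_v$ and all the expressions \eqref{eq:theta} lie in $[0,1]$.

Let $\mu_{uv}$ and $\rho_{uv}$ be the covariance and the correlation of $Y_u$ and $Y_v$. The conditional expectation of one binary variable given another is affine, with slope in $[-1,1]$. Together with the Markov property this gives
\begin{equation}\label{eq:cov}
\mu_{ww'}=\pi_{r(ww')}(1-\pi_{r(ww')})\prod_{e\in ww'}\eta_e,
\end{equation}
where $ww'$ is the path from $w$ to $w'$ and $r(ww')$ is its node closest to $r$. It also gives, for $v$ on the path $uw$,
\begin{equation}\label{eq:mono}
|\mu_{uw}|\leq|\mu_{uv}|\leq\mu_{vv},\qquad\rho_{uw}=\rho_{uv}\rho_{vw},
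\end{equation}
the latter when the three variables are nonconstant.

Relabelling the two states of a node preserves volume in $\Theta$. At an inner node it also preserves $p(\theta)$. We relabel the leaves once and for all, so that the constant leaves equal $0$ and some $\theta\in p^{-1}(q)$ has $\rho_e>0$ for all $e\in E^*$.

\subsection{The case of nonzero covariances}\label{sec:blocks}
Let $B$ be a block. Its leaves are leaves of $T$, and their distribution $p_B$ depends only on the coordinates $\pi_v,\eta_e$ belonging to $B$. Let $\Omega_B(\e)$ be the set of admissible values of these coordinates with $\Delta(p_B,q_B)\leq\e$.

\begin{prop}\label{prop:block}
There is $c\in(0,\frac12)$ such that, for small $\e$, all $\pi_v\in[c,1-c]$ and all $|\rho_e|\geq c$ on $\Omega_B(\e)$. Moreover, $\vol\Omega_B(\e)\asymp\e^{w_B}$, where
$$w_B=1+\sum_{\sigma\subseteq B}\bigl(2-z_\sigma+k_\sigma(z_\sigma+z'_\sigma)\bigr).$$
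\end{prop}

\begin{proof}
This is clear if $B$ is a single nonconstant leaf. Otherwise every edge of $B$ lies between two leaves whose covariance stays away from zero, and \eqref{eq:mono} gives the first claim.

Fix a leaf $o$ of $B$. Near $q_B$ all covariances of leaves are positive, so the nodes $v$ with $\rho_{ov}<0$ are inner. Relabelling them makes all $\rho_e$ positive. We may therefore restrict to this case.

Put $\tau_v=\frac12\log(\pi_v/(1-\pi_v))$ and choose a direction along each segment. For an edge or a segment running from $u$ to $v$, let $\xi^\pm=-\log\rho_{uv}\pm(\tau_u-\tau_v)$. The diagonal cells of its table are bounded away from zero. The other two are
\begin{equation}\label{eq:cells}
\pi_u(1-\pi_v)(1-e^{-\xi^+}),\qquad(1-\pi_u)\pi_v(1-e^{-\xi^-}).
\end{equation}
So $(\tau_o,(\xi_e^\pm))$ is a smooth coordinate system in which the only constraints are $\xi_e^\pm\geq0$. On bounded sets it changes volume by a bounded factor. By \eqref{eq:mono}, $\xi^\pm_\sigma=\sum_{e\in\sigma}\xi_e^\pm$.

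The joint distribution of the segment ends is the product of the segment tables divided by powers of the one-dimensional margins. Hence $p_B$ is a smooth function of $\phi=(\tau_o,(\xi^\pm_\sigma))$. For the converse we use the classical moment identities (cf.\ \cite{PT,ZS}). If $i,j,k$ are leaves in three different branches of $B$ at $v$, and $\tilde Y$ denotes standardized variables, then
$$\rho_{iv}^2=\frac{\rho_{ij}\rho_{ik}}{\rho_{jk}},\qquad\mathbb E\,\tilde Y_i\tilde Y_j\tilde Y_k=-2\rho_{iv}\rho_{jv}\rho_{kv}\sinh\tau_v.$$
Together with \eqref{eq:mono}, these express $\phi$ as a smooth function of $p_B$ near $q_B$. Thus $q_B$ corresponds to a unique $\phi^*$, and $\|p_B-q_B\|\asymp\|\phi-\phi^*\|$ when either side is small. The zero cells correspond to the coordinates $\xi_\sigma^\pm$ that vanish at $\phi^*$.

Now $p_B(\{q_B=0\})$ is a sum over assignments of states to the segment ends. Each assignment in the sum uses at least one zero cell. By \eqref{eq:cells}, its probability is comparable to the product of the $\xi^\pm_\sigma$ over the zero cells it uses. Products of two or more factors are $O(\|\phi-\phi^*\|^2)$, so
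$$\Delta(p_B,q_B)\asymp\|\phi-\phi^*\|+\sum_{\text{exposed cells}}(\xi_\sigma^\pm)^{1/2}.$$
The set $\{\xi\in\R^k_{\geq0}:|\sum_i\xi_i-\xi^*|\leq\delta\}$ has volume $\asymp\delta$ if $\xi^*>0$, and $\asymp\delta^k$ if $\xi^*=0$. So $\tau_o$ and each nonzero off-diagonal cell contribute a factor $\e$. A zero cell contributes $\e^{2k_\sigma}$ if it is exposed and $\e^{k_\sigma}$ otherwise.
\end{proof}

There are $|V^*|-|E^*|$ blocks and $|E^*|-l_2$ segments. Hence
\begin{equation}\label{eq:w}
w^*:=\sum_Bw_B=|V^*|+|E^*|-2l_2+\beta.
\end{equation}

\section{The reduction to a linear program}\label{sec:red}

A \emph{link} is a path in $G$ between two distinct terminals. Its ends, viewed in $T$, lie in different blocks.

\begin{lem}\label{lem:split}
On $\Theta$ we have
$$\Delta(p,q)\asymp\sum_B\Delta(p_B,q_B)+\sum_{\text{links }ww'}|\mu_{ww'}|+\sum_{v\in K}\pi_v^{1/2}.$$
\end{lem}

\begin{proof}
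Taking margins does not increase $\Delta$. This bounds the first and the last sum by a multiple of $\Delta(p,q)$. For a link $ww'$, choose leaves $i,j$ in the blocks of $w,w'$. They are uncorrelated under $q$. When $\Delta(p,q)$ is small, \eqref{eq:mono} and Proposition \ref{prop:block} give $|\mu_{ww'}|\lesssim|\mu_{ij}|\lesssim\|p-q\|$. When it is not small the bound is trivial.

For the opposite inequality write $\mathcal L$ for the law of a random vector. We claim that for $w\in V$ and $A\subseteq V$
\begin{equation}\label{eq:tv}
\|\mathcal L(Y_w,Y_A)-\mathcal L(Y_w)\otimes\mathcal L(Y_A)\|\leq4\sum_{v\in A}|\mu_{wv}|.
\end{equation}
The left side equals $2\mu_{ww}\|\mathcal L(Y_A|Y_w=1)-\mathcal L(Y_A|Y_w=0)\|$. Reroot the process at $w$, with edge slopes $\eta'_e$. Run it from both states of $w$, using the same uniform random variable at each node in the two runs. The runs differ at $v$ with probability $\prod_{e\in wv}|\eta_e'|$. Now \eqref{eq:tv} follows from \eqref{eq:cov} and a union bound.

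Take a block $B$ whose top node $w$ is farthest from $r$. No other block has a node below $w$, so $Y_B$ is independent of the other blocks given $Y_w$. Apply \eqref{eq:tv} with $A$ the union of the other blocks, discard $B$, and repeat. Every path between two blocks contains a link, so \eqref{eq:mono} yields
$$\Bigl\|p-\delta_0\otimes\bigotimes_Bp_B\Bigr\|\lesssim\sum_{\text{links }ww'}|\mu_{ww'}|+\sum_{v\in K}\pi_v,$$
where $\delta_0$ is the point mass at $0\in\{0,1\}^K$. By the first paragraph the right side vanishes when $p=q$. Hence $q=\delta_0\otimes\bigotimes_Bq_B$, and the required bound on $\|p-q\|$ follows. The support of $q$ is a product, so also $p(\{q=0\})\leq\sum_Bp_B(\{q_B=0\})+\sum_{v\in K}\pi_v$.
\end{proof}

Take variables $a_v\geq0$ for $v\in\hV$ and $b_e\geq0$ for $e\in\hE$, and set $a_w=0$ at terminals. Let $P$ be the polyhedron defined by
\begin{equation}\label{eq:P}
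\begin{aligned}
a_v&\geq2&&\text{for }v\in K,\\
a_u+b_e-a_v&\geq0&&\text{for }e=(u,v)\in\hE,\\
a_{r(ww')}+\textstyle\sum_{e\in ww'}b_e&\geq1&&\text{for each link }ww'.
\end{aligned}
\end{equation}
Define the \emph{energy} $\cE(a,b)=\sum_va_v+\sum_eb_e$. Let $F$ be the face of $P$ on which it is minimal.

\begin{prop}\label{prop:red}
Under (A1), $\cV(\e)\asymp\e^{w^*+\min_P\cE}\log^{\dim F}(1/\e)$.
\end{prop}

\begin{proof}
Fix the coordinates of all blocks, with $\pi_w\in[c,1-c]$ for $w\in V^*$. Let $W(\e)$ be the set of admissible values of $(\pi_v)_{v\in\hV}$ and $(\eta_e)_{e\in\hE}$ with $|\mu_{ww'}|\leq\e$ on links and $\pi_v\leq\e^2$ on $K$. Put $L=\log(1/\e)$. By Lemma \ref{lem:split}, Proposition \ref{prop:block}, Fubini's theorem and Lemma \ref{lem:poly}, it suffices to show, uniformly in the fixed coordinates, that
\begin{equation}\label{eq:W}
\vol W(\e)\asymp\int_{LP}e^{-\cE(z)}\,{\rm d}z.
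\end{equation}
Write $P=\{z:Mz\geq h\}$, including the nonnegativity constraints. The vector $z_0$ with all $a_v=1$ and all $b_e=2$ satisfies $Mz_0\geq\mathbf1$. In particular $P$ has full dimension.

Let $x_v=\min(\pi_v,1-\pi_v)$. For $e=(u,v)$ we have $\pi_v\geq x_u\max_i\theta^{(v)}_{1|i}\geq x_u|\eta_e|$, and the same bound holds for $1-\pi_v$. Thus $x_v\geq x_u|\eta_e|$. Substitute $a_v=-\log x_v$ and $b_e=-\log|\eta_e|$. This map has fibres of bounded size, and the volume element becomes $e^{-\cE(z)}{\rm d}z$. By the inequality just proved and \eqref{eq:cov}, the image of $W(\e)$ satisfies $Mz\geq Lh-C\mathbf1$. So it lies in $LP-Cz_0$, which gives the upper bound.

Conversely, let $z\in LP+z_0\log(2/c)$, and put $\pi_v=e^{-a_v}$ on $\hV$ and $\eta_e=e^{-b_e}$ on $\hE$. All these numbers are at most $c/2$, and $\eta_e\pi_u\leq\pi_v/2$ on every isolated edge. Hence the expressions \eqref{eq:theta} lie in $[0,1-c/2]$. The conditions on links and on $K$ hold by \eqref{eq:P}. So the point lies in $W(\e)$, which gives the lower bound.
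\end{proof}

\section{The case of zero covariances}\label{sec:zero}

We now find $\min_P\cE$ and $\dim F$. Give each edge $e=(u,v)$ of $G$ the length $d_e=2b_e+a_u-a_v$, and let $d(\cdot,\cdot)$ be the resulting path distance. In these terms $P$ is given by $a\geq0$, by $a_v\geq2$ on $K$, and by
\begin{equation}\label{eq:metric}
d_e\geq|a_u-a_v|,\qquad d(w,w')\geq2\quad\text{for each link }ww'.
\end{equation}
The energy satisfies
\begin{equation}\label{eq:energy}
2\cE=\sum_{e\in\hE}d_e-\sum_{v\in\hV}\gamma_va_v,\qquad\gamma_v=\deg_Tv-4+2\cdot\mathbf1_{\{v=r\}}.
\end{equation}

\subsection{Ground states}

\begin{defn}\label{def:conf}
A \emph{label} is either a point of $[0,2]$ or a closed interval of positive length in $[-1,1]$ with nonnegative midpoint. Labels of the second kind are \emph{proper}. A \emph{configuration} $J$ gives each node $v$ of $G$ a label $J_v$, and each nonterminal node with a proper label an arrow to one neighbour, so that:
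\begin{enumerate}
\item terminals have the label $[-1,1]$ and nodes of $K$ have the label $\{2\}$;
\item if $v$ points to $u$, then $J_v\subseteq J_u$ and $u$ does not point to $v$.
\end{enumerate}
Define $\Psi(J)=(a,b)$ as follows. Let $a_v$ be the midpoint of $J_v$. For $e=(u,v)$ with $J_u=[x,y]$ and $J_v=[x',y']$, let
\begin{equation}\label{eq:b}
2b_e=\begin{cases}(x'-x)^++(y'-y)^+&\text{if $e$ carries an arrow},\\(y'-x)^++(x'-y)^+&\text{otherwise}.\end{cases}
\end{equation}
The energy of $J$ is $\cE(\Psi(J))$. A configuration is \emph{integral} if it uses only the five labels with integer endpoints. These are ordered by
$$\{0\}\prec[0,1]\prec[-1,1],\qquad[0,1]\prec\{1\},\qquad\{2\}\prec\{1\}.$$
For integral configurations write $J\preceq J'$ if $J_v\preceq J'_v$ for all $v$ and every node with an arrow in both has the same arrow. A \emph{ground state} is an integral configuration of least energy.
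\end{defn}

The two cases of \eqref{eq:b} agree if either label is a point. Following the arrows from a node with a proper label leads to a terminal, its \emph{owner}. Adjacent nodes with proper labels have the same owner exactly when their edge carries an arrow. If $s_v$ denotes half the length of $J_v$, then \eqref{eq:b} reads
\begin{equation}\label{eq:d}
d_e=\begin{cases}\max(|a_u-a_v|,|s_u-s_v|)&\text{if $e$ carries an arrow},\\\max(|a_u-a_v|,s_u+s_v)&\text{otherwise}.\end{cases}
\end{equation}

\begin{lem}\label{lem:psi}
The map $\Psi$ is injective, and its image lies in $P$ and contains $F$.
\end{lem}

\begin{proof}
Let $J$ be a configuration and $w$ a terminal. Put $g(v)=1-s_v$ if $w$ owns $v$, and $g(v)=1+s_v$ otherwise. By \eqref{eq:d}, $g$ changes by at most $d_e$ along $e$. Since $g(w)=0$, we get $d(v,w)\geq g(v)$. In particular \eqref{eq:metric} holds, so $\Psi(J)\in P$.

If $v$ points to $u$, the inclusion $J_v\subseteq J_u$ gives $d(u,v)=s_u-s_v$. So $d(v,w)=1-s_v$ when $w$ owns $v$. Hence
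\begin{equation}\label{eq:s}
s_v=\bigl(1-\min_wd(v,w)\bigr)^+,
\end{equation}
where an empty minimum is $\infty$, and the owner of $v$ is the unique terminal at distance less than $1$. Thus $\Psi(J)$ determines $J$.

Now let $(a,b)\in F$. Then $a\leq2$, because replacing $a$ by $\min(a,2)$ preserves \eqref{eq:P}. Define $s_v$ by \eqref{eq:s} and put $J_v=[a_v-s_v,a_v+s_v]$. If $s_v>0$, then by \eqref{eq:metric} exactly one terminal $w$ has $d(v,w)<1$, and $a_v\leq d(v,w)=1-s_v$. So $J_v$ is a label. If also $v\neq w$, let $v$ point to its neighbour $u$ on the way to $w$. Then $s_u-s_v=d(u,v)\geq|a_u-a_v|$, so $J_v\subseteq J_u$. Thus $J$ is a configuration.

The function $s$ changes by at most $d_e$ along $e$. If the ends of $e=(u,v)$ have different owners, then $2\leq(1-s_u)+d_e+(1-s_v)$. So the lengths \eqref{eq:d} are at most the original ones, that is, $\Psi(J)=(a,b')$ with $b'\leq b$. Since $\Psi(J)\in P$ and $(a,b)$ is optimal, $b'=b$.
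\end{proof}

\begin{prop}\label{prop:chain}
Ground states have energy $\min_P\cE$. Every maximal chain of ground states has $\dim F+1$ elements.
\end{prop}

\begin{proof}
For $0<t<1$ let $R_t(x)$ be the odd integer at distance less than $t$ from $x$ if there is one, and the nearest even integer otherwise. The function $R_t$ is odd and nondecreasing, it fixes the integers, and $\int_0^1R_t(x)\,{\rm d}t=x$.

Apply $R_t$ to all endpoints in a configuration $J$, and drop the arrows of nodes whose labels become points. The result $R_tJ$ is an integral configuration. It increases with $t$ in the order $\preceq$, and it takes each of its values on an interval of positive length. By monotonicity, $\int_0^1(R_tx'-R_tx)^+{\rm d}t=(x'-x)^+$. Hence
\begin{equation}\label{eq:avg}
\Psi(J)=\int_0^1\Psi(R_tJ)\,{\rm d}t.
\end{equation}
If $\Psi(J)\in F$, it follows that all $\Psi(R_tJ)\in F$. By Lemma \ref{lem:psi} this proves the first claim. It also shows that $F$ is the union of the sets ${\rm conv}\,\Psi(\mathcal C)$ over all chains $\mathcal C$ of ground states.

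Next let $J^0\prec\dots\prec J^k$ be such a chain, and let $t_0,\dots,t_k>0$ have sum one. Define $J=\sum_it_iJ^i$ by averaging endpoints and keeping all arrows that occur. We check that $J$ is a configuration. At each node the labels of the chain lie in one of the three maximal chains of labels, so their average is a label. Suppose that $v$ points to $u$ in $J^l$. Then $J^l_u$ is proper, so $u$ points to $v$ in no member of the chain. Also $J^i_v\subseteq J^i_u$ for every $i$. This is clear if $J_v^i$ is proper. Otherwise $J^i_v=\{0\}$ and $i<l$, or $J^i_v=\{1\}$ and $i>l$. The inclusion then holds because every label $\preceq J^l_u$ contains $0$ and every label $\succeq J^l_u$ contains $1$.

Along the chain, each endpoint is constant or jumps once from an even integer to an adjacent odd one. Therefore $R_tJ=J^i$ for $t_0+\dots+t_{i-1}<t<t_0+\dots+t_i$, and \eqref{eq:avg} gives $\Psi(J)=\sum_it_i\Psi(J^i)$. Since $\Psi$ is injective, this point determines $J$, and hence the chain and the weights. So the sets ${\rm conv}\,\Psi(\mathcal C)$ are simplices of dimension $|\mathcal C|-1$ with disjoint relative interiors, and they triangulate $F$. Every maximal simplex in a triangulation of the convex polytope $F$ has dimension $\dim F$.
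\end{proof}

\subsection{Computing the threshold}

\begin{prop}\label{prop:cut}
The minimum of $\cE$ on $P$ is the number $\Lambda$ in \eqref{eq:Lambda}.
\end{prop}

\begin{proof}
Let $S,S'$ be sets between $K$ and $\hV$. Put $a=\mathbf1_S+\mathbf1_{S'}$. Let $b_e$ be the number of the sets $S,S'$ that $e$ enters, plus $\frac12$ for each end of $e$ counted by $\nu(S)$. This point lies in $P$. Indeed, a link meeting $S$ either has its top node in $S$ or contains an edge entering $S$, and any other link has both ends counted. The energy is $\kappa(S)+\nu(S)/2+\kappa(S')$. So $\min_P\cE\leq\Lambda$.

For the converse, take a ground state with the fewest labels $[0,1]$. We show that it has none. Otherwise, for some terminal $w$, let $U$ be a component of the set of nodes with label $[0,1]$ and owner $w$. No arrow points into $U$ from outside. So replacing the label on $U$ by $\{0\}$, or by $\{1\}$, gives an integral configuration. Let $\delta_0,\delta_1$ be the resulting changes in $2\cE$. They are nonnegative, and they are integers by \eqref{eq:b}.

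In $\delta_0+\delta_1$ the terms of \eqref{eq:energy} that are linear in $a$ cancel, and edges inside $U$ keep length zero. By \eqref{eq:d}, an edge with exactly one end in $U$ contributes $0$ if its other end has a point label. It contributes $-1$ if that end has an owner other than $w$, and $+1$ if that end has label $[-1,1]$ and owner $w$. The nodes of the last kind form a connected set, so in a forest at most one edge joins them to $U$. Thus $\delta_0+\delta_1\leq1$. One of the two replacements is then a ground state, a contradiction.

In this ground state $a$ is integer valued. Put $S=\{a\geq1\}$ and $S'=\{a=2\}$. Both contain $K$. Since $b_e=(a_v-a_u)^++\frac12(d_e-|a_u-a_v|)$, we have
$$\cE=\kappa(S)+\kappa(S')+\frac12\sum_{e=(u,v)}\bigl(d_e-|a_u-a_v|\bigr).$$
Nodes outside $S$ have label $\{0\}$ or $[-1,1]$. So for an edge $e$ avoiding $S$, the length $d_e$ is the number of terminals that own exactly one end of $e$. Each terminal counted by $\nu(S)$ owns exactly one end of some such edge. Hence the last sum is at least $\nu(S)$, and $\cE\geq\Lambda$.
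\end{proof}

\subsection{Computing the multiplicity}\label{sec:alg}
Call the label of a node together with its arrow its \emph{state}. In integral configurations a node $v$ has at most $2\deg v+3$ states. The constraints and the terms of the energy involve only single nodes and adjacent pairs. So the min-sum algorithm on $G$ finds the least energy. For each edge it also finds the \emph{tight} pairs of states, those that occur in a ground state. Two ground states that agree at a node may exchange any branch at that node. Hence an assignment of states is a ground state exactly when it is tight on every edge.

For a chain $\mathcal C$ of states of $v$, let $|\mathcal C|+M_v(\mathcal C)$ be the largest size of a chain of tight assignments on $v$ and its descendants whose projection to $v$ is $\mathcal C$. Then
$$M_v(\mathcal C)=\sum_{u\text{ child of }v}\ \max_{\mathcal D}\bigl(|\mathcal D|-|\mathcal C|+M_u(\mathcal D_u)\bigr).$$
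Here $\mathcal D$ runs over chains of tight pairs on $(v,u)$ that project onto $\mathcal C$, the chain $\mathcal D_u$ is the projection to $u$, and $\max\emptyset=-\infty$. To see this, glue two chains on subtrees that share one node and have the same projection there. Over a given state of that node they have $n_1$ and $n_2$ elements, and a longest chain in the product has $n_1+n_2-1$. Summing over states and gluing one edge at a time gives the recursion.

By Proposition \ref{prop:chain}, $\dim F$ is the sum of $\max_{\mathcal C}(|\mathcal C|-1+M_v(\mathcal C))$ over the top nodes $v$ of the components of $G$. A chain uses at most one arrow at each node, so an edge $(v,u)$ has $O(\deg v\deg u)$ chains of pairs. The whole computation takes $O(|V|^2)$ steps, and $O(|V|)$ steps for bounded degrees.

\section{Proofs of Theorems \ref{th:all}--\ref{th:four}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:all}]
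Lemma \ref{lem:vol} and Proposition \ref{prop:red} give \eqref{eq:main} with $2\lambda=w^*+\min_P\cE$ and $m=\dim F+1$. Now apply \eqref{eq:w}, Propositions \ref{prop:chain} and \ref{prop:cut}, and Section \ref{sec:alg}.
\end{proof}

Both $\min_P\cE$ and $\dim F$ are additive over the components of $G$. For the closed forms we use a standard fact about tree metrics.

\begin{lem}\label{lem:tour}
If the $k\geq2$ leaves of a tree with nonnegative edge lengths are at mutual distance at least $2$, then its total length is at least $k$. Equality holds exactly when all these distances are $2$. For $k\geq3$ this means that, after suppressing nodes of degree two, pendant edges have length $1$ and the others length $0$.
\end{lem}

\begin{proof}
A walk around a planar drawing covers each edge twice and consists of $k$ paths between leaves. Any two leaves are consecutive in some drawing. If all distances are $2$, every node of degree at least three is at distance $1$ from every leaf.
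\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Consider a component of $G$ with $k$ terminals. Write $b_v$ for the variable of the edge entering $v$. The \emph{standard point} has $a=0$ and $b_e$ equal to half the number of terminals on $e$. It is feasible and has energy $k/2$.

\emph{Step 1.} If $r$ is not a degenerate node of the component, \eqref{eq:energy} reads $2\cE=\sum d_e+\sum a_v$. By Lemma \ref{lem:tour} the standard point is the unique minimizer.

\emph{Step 2.} Let $r$ be a degenerate node of the component. For a degenerate child $v$ of $r$, let $k_v$ be the number of terminals below $v$. Let $h_v$ be the least sum of the $b_e$ along a path from $v$ down to a terminal. Let $\cE_v$ be the sum of $a_v$ and all variables below $v$. Then
$$2\cE_v=\sum_{e\text{ below }v}d_e+\sum_{u\text{ strictly below }v}a_u.$$
The distance from $v$ to the nearest terminal below it is $2h_v+a_v$, and two paths of the walk around this subtree pass through $v$. Hence
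\begin{equation}\label{eq:Ev}
\cE_v\geq k_v/2+(2h_v+a_v-1)^+.
\end{equation}
Let $F_v$ be the set of feasible points of the subtree with $\cE_v=k_v/2$. By Lemma \ref{lem:tour}, these are the points where $a$ vanishes strictly below $v$, all terminal distances are $2$, and $a_v$ is at most the lengths of both edges leaving $v$. If both children of $v$ are degenerate, these two lengths are zero and $F_v$ is a point. Otherwise they are arbitrary with a fixed positive sum, and $\dim F_v=2$. In both cases $h_v\leq\frac12$ on $F_v$, with equality only at the standard point.

\emph{Step 3.} We go through the values of $j$.

If $j=0$, then $\cE\geq k/2$ by \eqref{eq:Ev}. Equality forces $a_r=0$ and, for each child $v$, that $b_v=0$ and the subtree lies in $F_v$. The links through $r$ then give $h_v+h_{v'}\geq1$ for distinct children, so all $h_v=\frac12$. The minimizer is unique.

If $j=1$, let $w$ be the terminal child and $v,v'$ the others. From $a_r+b_w+b_v+h_v\geq1$ and \eqref{eq:Ev} we get $\cE\geq k/2+|h_v-\frac12|+b_{v'}$, and symmetrically. So a minimizer has $b_v=b_{v'}=0$ and $h_v=h_{v'}=\frac12$. It follows that $a_r+b_w=\frac12$ and both subtrees are standard. All such points are feasible, so the minimizers form a line segment.

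If $j=2$, let $w,w'$ be the terminal children and $v$ the third. Then
$$\cE=(a_r+b_w+b_{w'})+b_v+\cE_v\geq1+k_v/2=k/2.$$
Equality confines the point to the product of $F_v$ and the triangle $a_r+b_w+b_{w'}=1$, with $b_v=0$. The remaining constraints are $a_v\leq a_r$ and $a_r+\min(b_w,b_{w'})+h_v\geq1$. They are strict when $a_r=1$ and the subtree is standard. So the set of minimizers has dimension $2+\dim F_v$.

If $j=3$, then $\cE\geq1+b_w$ for each child $w$. The unique minimizer is $a_r=1$, $b=0$, with energy $1=(k-1)/2$.

\emph{Step 4.} This gives the stated values of $m-1$. The forest $G$ has $l_2+n-l_1$ terminals, so $2\Lambda=l_2+n-l_1-\mathbf1_{\{j=3\}}$. Substituting this, $|V^*|=n+l_2+l_3$ and $2|E^*|=l_1+2l_2+3l_3$ into Theorem \ref{th:all} gives $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
A component that is a single edge has the unique minimizer $b_e=1$. Consider another component, with $k$ terminals and set of degenerate nodes $U$. Since $K=\emptyset$, replacing $a$ by $\min(a,1)$ preserves \eqref{eq:P}, so minimizers have $a\leq1$. All $\gamma_v$ are nonnegative, so \eqref{eq:energy} and Lemma \ref{lem:tour} give $2\cE\geq k-\sum_{v\in U}\gamma_v$.

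Equality holds exactly when pendant edges have length $1$, the other edges have length $0$, and $a_v=1$ whenever $\gamma_v>0$. By \eqref{eq:metric}, $a$ is then constant on $U$. The constant is free in $[0,1]$ if all $\gamma_v$ vanish, and equals $1$ otherwise. At $a\equiv1$ the energy is $|U|$ if $r\in U$, and $|U|+1$ otherwise. Summing over the components proves the theorem.
\end{proof}

\begin{exmp}
Let $T$ be a star with $n\geq3$ independent nonconstant leaves. If the root is the centre, then $(\lambda,m)=(\frac{n+1}2,1)$, as in \cite{RG}. If the root is a leaf, then $\lambda=\frac n2+\min(\frac n4,1)$, with $m=2$ for $n=4$ and $m=1$ otherwise.
\end{exmp}

\begin{exmp}\label{ex:beta}
Let $T$ be the quartet in which $r$ has children $1,2,v$ and $v$ has children $3,4$. Let $Y_r$ be a fair coin and $Y_v=Y_r$. Let each of $Y_1,Y_2$ agree with $Y_r$ with probability $\frac34$. Let $\theta^{(3)}_{1|0}=0$ and $\theta^{(3)}_{1|1}=\frac12$, and let $Y_4$ be an independent fair coin. Then $q$ is positive, no node is degenerate, and $l_2=1$. The formula of \cite{Z} gives $\lambda=\frac92$. But the segment from $r$ to $3$ has two edges and one zero cell, so $\beta=1$ and $\lambda=5$. The single equation $\mathbb P(Y_3=1\mid Y_r=0)=0$ forces both $\theta^{(v)}_{1|0}$ and $\theta^{(3)}_{1|0}$ to vanish.
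\end{exmp}

\section{The case of Beta priors}\label{sec:priors}

We now replace (A1) by the assumption that, for some positive hyperparameters $\alpha$,
\begin{equation}\label{eq:prior}
\varphi(\theta)\asymp\prod_j(\theta^{(r)}_j)^{\alpha^{(r)}_j-1}\prod_{e\in E}\varphi_e,\qquad\varphi_{(u,v)}=\prod_{i,j}(\theta^{(v)}_{j|i})^{\alpha^{(v)}_{j|i}-1}.
\end{equation}
The leaves are labelled as in Section \ref{sec:models}. Let $\Theta_+$ be the set where $\rho_e>0$ on $E^*$ and $\pi_v\leq\frac12$ on $\hV$. On $\Theta_+$, a zero cell $\zeta$ of a segment is the condition that all its $\xi_e^+$, or all its $\xi_e^-$, vanish. By \eqref{eq:cells} it singles out one transition probability on each edge of the segment. Let $\alpha(\zeta)$ be the sum of their hyperparameters. With $\alpha^{(r)}_{1|0}:=\alpha^{(r)}_1$, put
\begin{align*}
\beta_\alpha&=\sum_{\text{zero cells }\zeta}(\alpha(\zeta)-1)+\sum_{\text{exposed }\zeta}\alpha(\zeta),\\
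\cE_\alpha&=\sum_{v\in\hV}\alpha^{(v)}_{1|0}a_v+\sum_{e\in\hE}b_e+\sum_{v\in\hV\setminus\{r\}}(\alpha^{(v)}_{1|1}-1)\min(a_v,b_v).
\end{align*}
Let $2\lambda_\alpha=|V^*|+|E^*|-2l_2+\beta_\alpha+\min_P\cE_\alpha$, and let $m_\alpha-1$ be the dimension of the set of minimizers of $\cE_\alpha$ on $P$. Relabelling inner nodes permutes the hyperparameters, and so produces finitely many such pairs $(\lambda_\alpha,m_\alpha)$.

\begin{thm}\label{th:beta}
Assume \eqref{eq:prior} and (A2). Then \eqref{eq:main} holds, where $\lambda$ is the least $\lambda_\alpha$ over the relabellings of inner nodes, and $m$ is the largest $m_\alpha$ among those attaining it.
\end{thm}

\begin{proof}
For small $\e$, every point with $\Delta\leq\e$ can be moved into $\Theta_+$ by relabelling inner nodes. By Lemma \ref{lem:vol} it suffices to show that $\Theta_+$ contributes $\asymp\e^{2\lambda_\alpha}\log^{m_\alpha-1}(1/\e)$ to $\cV(\e)$.

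In the proof of Proposition \ref{prop:block}, the prior factor of a block is comparable to a product of powers of the $\xi^\pm_e$. The integral of $\prod_i\xi_i^{\alpha_i-1}$ over $\{\xi\geq0:|\sum_i\xi_i-\xi^*|\leq\delta\}$ is $\asymp\delta$ if $\xi^*>0$, and $\asymp\delta^{\sum\alpha_i}$ if $\xi^*=0$. This replaces $\beta$ by $\beta_\alpha$.

It remains to prove \eqref{eq:W} on $\Theta_+$, with the remaining prior factors as a weight on the left and with $\cE_\alpha$ on the right. Indeed, $\cE_\alpha\gtrsim\|z\|$, and the hyperplanes $a_v=b_v$ cut $P$ into full-dimensional polyhedra on which $\cE_\alpha$ is linear, so Lemma \ref{lem:poly} applies to each. Bounded translations of $LP$ do not matter, since $\cE_\alpha$ is Lipschitz.

On the region used for the lower bound in Proposition \ref{prop:red} we have $\theta^{(v)}_{1|0}\asymp\pi_v$, $\theta^{(v)}_{1|1}\asymp\pi_v+\eta_e$ and $\theta^{(v)}_{0|i}\asymp1$. So the weighted volume element there is $\asymp e^{-\cE_\alpha}{\rm d}z$. This gives the lower bound.

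For the upper bound, split $W(\e)$ by the dyadic conditions $x_v/2\leq\pi_v\leq x_v\leq\frac12$ and $y_e/2\leq|\eta_e|\leq y_e\leq1$. The corresponding cubes in the variables $z$ lie in a bounded translate of $LP$. So it suffices to bound the weighted volume of each piece by a multiple of
\begin{equation}\label{eq:box}
\prod_{v\in\hV}x_v^{\alpha^{(v)}_{1|0}}\prod_{e\in\hE}y_e\prod_{e=(u,v),\ v\in\hV}(x_v+y_e)^{\alpha^{(v)}_{1|1}-1},
\end{equation}
which is comparable to $e^{-\cE_\alpha}$ on the cube.

Let $\delta=c/(2|V|)$, call $e\in\hE$ \emph{strong} if $|\eta_e|>1-\delta$, and fix the set of strong edges. Along a strong edge $\min(\pi,1-\pi)$ changes by at most $\delta$. So every node joined to a terminal by strong edges has $\pi_v\in[c/2,1-c/2]$. By \eqref{eq:cov}, for small $\e$ no two terminals are so joined. From each terminal follow strong edges upwards in $G$ as far as possible. This gives disjoint paths, possibly single nodes. For $e=(u,v)$ write $s=\theta^{(v)}_{1|0}$ and $t=\theta^{(v)}_{1|1}$. We integrate in three rounds, with bounds that are uniform in the remaining variables.

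\emph{Round 1.} If $v$ is the top of one of the paths, then $e$ is not strong and $\int\varphi_e\,{\rm d}\eta_e\lesssim y_e$. For $y_e\leq c/4$ this holds because $\varphi_e$ is bounded. Otherwise it suffices to show that the integral is bounded. Since $\pi_v$ lies between $s$ and $t$, and $|s-t|\leq1-\delta$, at most one of $s,t$ is within $\delta/3$ of $\{0,1\}$. By \eqref{eq:theta}, that one has a derivative in $\eta_e$ of absolute value at least $c/4$. The bound then follows from the convergence of the Beta integral.

\emph{Round 2.} For the nodes $v$ on none of the paths, integrate $\varphi_e$ over $(\pi_v,\eta_e)$, or equivalently over $(s,t)$, from the bottom of $G$ upwards. If $y_e\leq x_v/4$, then $s,t\in[x_v/4,5x_v/4]$ and the area is $O(x_vy_e)$. Otherwise $s\leq x_v/c$ and $t\leq5y_e$. In both cases the integral is
$$\lesssim x_v^{\alpha^{(v)}_{1|0}}\,y_e\,(x_v+y_e)^{\alpha^{(v)}_{1|1}-1}.$$
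A degenerate root on none of the paths contributes $O(x_r^{\alpha^{(r)}_1})$.

\emph{Round 3.} Along each path, from the top downwards, integrate $\varphi_e$ over $(\pi_u,\eta_e)$. For fixed $\pi_v$ the map $(\pi_u,\eta_e)\mapsto(s,t)$ is injective with Jacobian of absolute value $|\eta_e|>\frac12$. So each integral is bounded.

On the paths $x_v\asymp1$ and $y_e\asymp1$, and the prior factor of the root is bounded if $r$ lies on one of them. Hence the product of the bounds is comparable to \eqref{eq:box}.
\end{proof}

\begin{exmp}
Let $T$ be the star with three independent nonconstant leaves, rooted at leaf $1$, and let all hyperparameters equal $\alpha$. Then $a\leq b_1$ on $P$, and $\cE_\alpha=(2\alpha-1)a+b_1+b_2+b_3$. Summing the three link constraints gives $\cE_\alpha\geq\frac32+(2\alpha-\frac32)a$, and also $\cE_\alpha\geq2\alpha a$. The standard point has value $\frac32$, and the point $a=b_1=1$, $b_2=b_3=0$ has value $2\alpha$. Hence $\lambda=\frac32+\min(\frac34,\alpha)$. Phase transitions of this kind are known for mixture models \cite{YK,WW}.
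\end{exmp}

\end{document}
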